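\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Semi-stable log flips in dimension four]
{A short proof of the termination of 4-fold semi-stable log flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem*{notation}{Notation}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's theorem that $4$-fold semi-stable
log flips terminate. It rests on one observation: in a family of klt
pairs, the total size of the negative discrepancies is smallest on
the general fiber.
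\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The log minimal model program (MMP) raises the question, known as
log Flip Conjecture II, whether a sequence of log flips
$$
(X_0,B_0)\dashrightarrow (X_1,B_1)\dashrightarrow
(X_2,B_2)\dashrightarrow\cdots
$$
is always finite. In dimension $4$, the first answers are due to
Kawamata for terminal flips \cite{kmm}, to Matsuki for terminal flops
\cite{mat}, and to Fujino for canonical pairs \cite{f1} and for
semi-stable families \cite{f2}. Alexeev, Hacon and Kawamata
\cite{ahk} settled many further cases, and a recent preprint
\cite{oai} treats all projective log canonical $4$-folds with
rational boundary.

Our aim is a short and direct proof of the main theorem of \cite{f2}.
The ground field is $\mathbb C$.

\begin{thm}[Fujino]\label{main}
Let $(X,B)$ be a projective $\mathbb Q$-factorial dlt pair of
dimension $4$. Let $f:X\to Y$ be projective and surjective, let
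$g:Y\to C$ be a flat morphism to a non-singular curve, and put
$h=g\circ f$. Suppose that $h$ is a dlt morphism, that is,
$(X,B+h^*P)$ is dlt for every closed point $P\in C$. Then there is no
infinite sequence of extremal $(K_X+B)$-flips over $Y$.
\end{thm}

Beyond textbook material we use two general results, both of which
are also inputs of \cite{f2}. The first was an assumption there and
is now a theorem; see \cite{s1} and \cite[Corollary 1.4.1]{bchm}.

\begin{thm}[Existence of flips]\label{exist}
Every extremal flipping contraction of a $4$-dimensional klt pair has
a flip.
\end{thm}

The second is a consequence of the $3$-dimensional log MMP; see
\cite[Section 2]{s1} and \cite[Theorem 4.2.1]{f3}.

\begin{thm}[Special termination]\label{st}
Let $(X_i,B_i)\dashrightarrow(X_{i+1},B_{i+1})$, $i\geq 0$, be a
sequence of extremal flips which starts from a $\mathbb Q$-factorial
dlt pair of dimension $4$. Then for $i\gg 0$ the flipping locus does
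not meet $\lfloor B_i\rfloor$ and the flipped locus does not meet
$\lfloor B_{i+1}\rfloor$.
\end{thm}

Theorem \ref{st} shows at once that each fiber of $h$ is modified
only finitely often. The difficulty in Theorem \ref{main} is that the
flips might move through infinitely many fibers. Fujino handles this
by induction on the number of exceptional divisors of non-positive
discrepancy. He lifts every flip to a two ray game, starts the
induction from the $4$-fold termination theorem of \cite{f1}, and
uses an effective bound for Cartier indices on klt $3$-folds.
Recently Tran \cite[Proposition 2.5]{tran} showed, in any dimension,
that vertical flips stay in finitely many fibers. This is stronger
than what we prove about general fibers. His argument relies on the
restriction theorem for Nakayama's negative part
\cite[Lemma 2.3.2]{hmx}, which comes from the deformation invariance
of log plurigenera.

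We need none of these tools. Let $\mu$ be the sum of the absolute
values of the negative discrepancies of a fiber. A flip cannot
increase $\mu$, and it decreases $\mu$ if it creates a surface in the
fiber (Proposition \ref{drop}). On the other hand, no fiber has
smaller $\mu$ than the general one (Proposition \ref{min}). So no
flip creates a surface in a fiber which was general at the start, and
a count of homology classes ends the proof.

The reduction to vertical flips (Step \ref{step1} below) is taken from
\cite{f2}, and the homology count is Kawamata's
\cite[Theorem 5-1-15]{kmm}. The number $\mu$ is a simple instance of
Shokurov's weighted difficulties (see \cite{s2}, \cite{ahk}). The idea
of comparing discrepancies on a fiber to see that no divisor is
extracted is familiar from special termination, from \cite{dfh} and
from \cite[Section 3]{hmx}. What seems to be new is Proposition
\ref{min} and its use here.

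\begin{notation}
We follow \cite{km}. Boundaries are $\mathbb Q$-divisors, and
$a(S,X,B)$ is the discrepancy of $S$. The prime divisors \emph{over}
$X$ include those on $X$. For a morphism $h:X\to C$ and a closed point
$P\in C$ we write $X_P=h^*P$. The sum of the coefficients of a cycle
$D$ is denoted by $\|D\|$.
\end{notation}

\section{Preliminaries}\label{sec2}

Everything in this section is standard. We prove the three lemmas in
order to keep the paper self-contained.

\begin{say}\label{res}
Let $(Z,D)$ be a simple normal crossing pair, where $D$ has
coefficients less than $1$ and need not be effective. Suppose that
the components with positive coefficient are pairwise disjoint. Then
these components are the only divisors over $Z$ with negative
discrepancy \cite[Corollary 2.31]{km}.

Every klt pair $(X,B)$ has a projective log resolution $\pi:Z\to X$
of this kind \cite[Proposition 2.36]{km}. Thus
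\begin{equation}\label{eq-res}
K_Z+\sum_j g_jG_j-A=\pi^*(K_X+B),\qquad 0<g_j<1,
\end{equation}
where the $G_j$ are disjoint non-singular prime divisors, and
$A\geq 0$ is $\pi$-exceptional and contains no $G_j$. The $G_j$ are
all the divisors over $X$ with negative discrepancy.
\end{say}

\begin{lem}[{cf.~\cite[Corollary 1.4.3]{bchm}}]\label{extract}
In the situation of {\em\ref{res}}, let $\dim X=4$. Then there is a
projective birational morphism $\tau:X'\to X$ from a normal variety
on which every $G_j$ appears as a divisor $G'_j$, and
$$
K_{X'}+\sum_j g_jG'_j=\tau^*(K_X+B).
$$
\end{lem}

\begin{proof}
Let $R$ be the sum of the $\pi$-exceptional prime divisors other than
the $G_j$, and put $\Gamma=\sum g_jG_j+R$. Then $(Z,\Gamma)$ is dlt,
and
$$
K_Z+\Gamma=\pi^*(K_X+B)+A+R,\qquad
\Supp(A+R)=R=\lfloor\Gamma\rfloor .
$$
Run a $(K_Z+\Gamma)$-MMP over $X$. Its flips exist by Theorem
\ref{exist}, applied to the klt boundary $\Gamma-\varepsilon R$. Every
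contracted curve is negative on the transform of $A+R$, so it lies in
the transform of $R$. Hence no $G_j$ is contracted, and the program
stops by Theorem \ref{st}. On the last model $X'$ the transform of
$A+R$ is effective, exceptional and nef over $X$. It is zero by the
negativity lemma \cite[Lemma 3.39]{km}.
\end{proof}

\begin{say}\label{good}
Let $(X,B)$ be klt and let $h:X\to C$ be a proper surjective morphism
to a non-singular curve. We call $P\in C$ \emph{good} for $(X,B)$ if
$(X,B+X_P)$ is plt. In this case $X_P$ is reduced and normal
\cite[Proposition 5.51]{km}, though possibly disconnected. Since $X_P$
is Cartier, $X$ is non-singular at the codimension one points of
$X_P$. So $B_P:=B|_{X_P}$ is a well-defined effective divisor, and
$(X_P,B_P)$ is klt \cite[Theorem 5.50]{km}.

Let $p:V\to X$ be a proper birational morphism from a normal variety
such that the strict transform $F$ of $X_P$ is normal and Cartier.
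Write $K_V+F+B_V=p^*(K_X+X_P+B)$. Adjunction (see
\cite[Section 4.1]{ko}) gives
\begin{equation}\label{eq-adj}
K_F+B_V|_F=(p|_F)^*(K_{X_P}+B_P),
\end{equation}
so that $(F,B_V|_F)$ and $(X_P,B_P)$ have the same discrepancies.
\end{say}

\begin{say}
A \emph{$(K_X+B)$-flip} is a diagram
$$
X\overset{\phi}{\longrightarrow}W
\overset{\phi^+}{\longleftarrow}X^+
$$
of small projective birational morphisms of normal varieties, with
$\phi$ not an isomorphism, such that $-(K_X+B)$ is $\phi$-ample and
$K_{X^+}+B^+$ is $\phi^+$-ample. Here $B^+$ is the strict transform of
$B$. The flip is \emph{extremal} if $X$ is $\mathbb Q$-factorial and
$\rho(X/W)=1$. The \emph{flipping locus} is $\Exc(\phi)$, and the
\emph{flipped locus} is $\Exc(\phi^+)$.
\end{say}

\begin{lem}[{cf.~\cite[Lemma 3.38]{km}}]\label{neg}
The flipping and flipped loci have the same image $T\subset W$. Let
$p:V\to X$ and $q:V\to X^+$ be proper birational morphisms from a
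normal variety with $r:=\phi\circ p=\phi^+\circ q$. Then
$$
E:=p^*(K_X+B)-q^*(K_{X^+}+B^+)
$$
is effective, and $\Supp E=r^{-1}(T)$.
\end{lem}

\begin{proof}
Suppose that $\phi$ or $\phi^+$ is an isomorphism over an open subset
of $W$. There $K_W+\phi_*B$ is $\mathbb Q$-Cartier, and it pulls back
to $K_X+B$ and to $K_{X^+}+B^+$. By the ampleness conditions both
morphisms are isomorphisms there. This proves the first claim, and
$\Supp E\subset r^{-1}(T)$.

The divisor $-E$ is $r$-nef and $r_*E=0$. By \cite[Lemma 3.39]{km},
$E\geq 0$ and $\Supp E$ is a union of fibers of $r$. Each fiber over
$T$ contains a curve not contracted by $p$. As $E$ is negative on this
curve, the fiber lies in $\Supp E$.
\end{proof}

For a complete variety $X$, let $\beta(X)$ be the dimension of the
subspace of $H_4(X,\mathbb Q)$ spanned by the classes of algebraic
surfaces.

\begin{lem}[{cf.~\cite[5-1-15 and 5-1-17]{kmm}}]\label{count}
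If the flipped locus of a flip of complete $4$-folds contains no
surface, then $\beta(X^+)<\beta(X)$.
\end{lem}

\begin{proof}
Here $\Exc(\phi^+)$ is a union of curves, and $T$ is finite. Apply
Lemma \ref{neg} to the normalization $V$ of the graph of
$X\dashrightarrow X^+$. A component of $E\neq 0$ has dimension $3$ and
maps finitely to $\phi^{-1}(w)\times(\phi^+)^{-1}(w)$ for some
$w\in T$. So $\phi^{-1}(w)$ contains a surface $S$. We have
$\phi_*[S]=0$, while $[S]\neq 0$ because $(K_X+B)^2\cdot S>0$. Every
surface in $W$ is the birational image of a surface in $X$. Hence
$\beta(W)<\beta(X)$.

Since $H_4(\Exc(\phi^+),\mathbb Q)=0$, the map
$$
H_4(X^+,\mathbb Q)\longrightarrow H_4(X^+,\Exc(\phi^+);\mathbb Q)
\simeq H_4(W,T;\mathbb Q)
$$
is injective. It factors through $\phi^+_*$, so $\phi^+_*$ is
injective on $H_4$. Therefore $\beta(X^+)\leq\beta(W)$.
\end{proof}

\section{Preparation}\label{sec3}

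In this section $(X,B)$ is a klt $4$-fold, and $h:X\to C$ is a proper
surjective morphism to a non-singular curve.

\begin{defn}
For a good point $P\in C$ we put
$$
\mu(X_P,B_P):=\sum_S\max\{0,\,-a(S,X_P,B_P)\},
$$
where $S$ runs through the prime divisors over the components of
$X_P$. By \ref{res}, only finitely many terms are non-zero.
\end{defn}

The next proposition is the heart of the proof.

\begin{prop}\label{min}
All but finitely many points of $C$ are good. There is a number $m$
such that $\mu(X_P,B_P)\geq m$ for every good point $P$, with equality
for all but finitely many $P$.
\end{prop}

\begin{proof}
Take $\pi:Z\to X$ as in \eqref{eq-res}. If $G_j$ dominates $C$, let
$G_j\to C_j\to C$ be the Stein factorization and put
$d_j=\deg(C_j/C)$. Otherwise put $d_j=0$. We show that
$$
m:=\sum_j g_jd_j
$$
has the required properties.

First let $P$ be general. By generic smoothness, $Z_P$ is non-singular
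and transversal to all strata of $\Exc(\pi)\cup\bigcup G_j$, and
$G_j\cap Z_P$ has exactly $d_j$ components. Hence $P$ is good by
\cite[Corollary 2.31]{km}. By \eqref{eq-adj} and \ref{res}, the
divisors over $X_P$ with negative discrepancy are the components of
the $G_j\cap Z_P$, with discrepancy $-g_j$. So $\mu(X_P,B_P)=m$.

Now let $P$ be any good point. Take $\tau:X'\to X$ as in Lemma
\ref{extract} and put $B'=\sum g_jG'_j$. Then
$$
K_{X'}+X'_P+B'=\tau^*(K_X+X_P+B).
$$
Since $(X,B+X_P)$ is plt and $B'\geq 0$, no component of $X'_P$ is
$\tau$-exceptional, and $(X',B'+X'_P)$ is plt. Thus $X'_P$ is the
strict transform of $X_P$, and it is normal and Cartier. Keeping in
the sum $\mu$ only the divisors on $X'_P$, we get from \eqref{eq-adj}
$$
\mu(X_P,B_P)\geq\bigl\|B'|_{X'_P}\bigr\|
=\sum_j g_j\,\bigl\|G'_j|_{X'_P}\bigr\|.
$$

It remains to check that $\|G'_j|_{X'_P}\|\geq d_j$ when $G_j$
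dominates $C$. Let $\nu:N\to G'_j$ be the normalization. The divisor
$G'_j|_{X'_P}$ is the cycle of the scheme $G'_j\cap X'_P$, which is
the fiber of $G'_j\to C$ over $P$. By the projection formula it equals
$\nu_*N_P$. As $N$ is normal and birational to $G_j$ over $C$, the
morphism $N\to C$ factors through a surjection $N\to C_j$. The
pull-back of $P$ to $C_j$ is a sum of $d_j$ points, counted with
multiplicity, and each of these points pulls back to a non-zero
effective divisor on $N$. Since $\nu$ is finite, we conclude that
$\|\nu_*N_P\|\geq\|N_P\|\geq d_j$.
\end{proof}

The following example explains why we add up the discrepancies rather
than count the divisors.

\begin{ex}
Let $X=\mathbb P^1_x\times\mathbb P^2\times\mathbb A^1_t\to
\mathbb A^1_t$ and $B=\frac13\{x^2=t\}$. Every point is good. For
$t\neq 0$ the fiber has two divisors of negative discrepancy, and for
$t=0$ it has only one. Still, $\mu=\frac23$ on every fiber.
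\end{ex}

\begin{prop}\label{drop}
Let $(X,B)\dashrightarrow(X^+,B^+)$ be a flip over $C$, and let $P$ be
good for $(X,B)$. Then $P$ is good for $(X^+,B^+)$, and
$$
\mu(X^+_P,B^+_P)\leq\mu(X_P,B_P).
$$
The inequality is strict if the flipped locus contains a surface lying
in $X^+_P$.
\end{prop}

\begin{proof}
In Lemma \ref{neg}, choose $V$ non-singular and such that the strict
transform $F$ of $X_P$ is non-singular. Then $F$ is also the strict
transform of $X^+_P$, and no component of $F$ lies in $\Supp E$. Since
$p^*X_P=q^*X^+_P$, we have
$$
p^*(K_X+X_P+B)=q^*(K_{X^+}+X^+_P+B^+)+E .
$$
As $E\geq 0$, the pair $(X^+,B^+)$ is klt and $P$ is good for it.
Applying \eqref{eq-adj} to $p$ and to $q$, we obtain
$$
a(S,X^+_P,B^+_P)=a(S,X_P,B_P)+\ord_S(E|_F)
$$
for every prime divisor $S$ over $F$. So no term of $\mu$ increases.

Let $S\subset X^+_P$ be an irreducible surface in the flipped locus.
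It is a prime divisor on $X^+_P$, and its center on $F$ lies in
$r^{-1}(T)=\Supp E$. Since $B^+_P$ is effective,
$$
a(S,X_P,B_P)<a(S,X^+_P,B^+_P)\leq 0 .
$$
Thus the term of $S$ strictly decreases.
\end{proof}

\section{Proof of the main theorem}\label{sec4}

\begin{proof}[Proof of Theorem {\em\ref{main}}]
Suppose that
$$
(X,B)=(X_0,B_0)\dashrightarrow(X_1,B_1)\dashrightarrow\cdots
$$
is an infinite sequence of extremal flips over $Y$. Every $X_i$ is
complete and maps onto $C$. We write $X_{i,P}$ for its fiber over $P$.

\begin{step}\label{step1}
For each $P\in C$, our sequence is also a sequence of flips of the dlt
pair $(X,B+X_P)$, because $X_P$ is pulled back from $C$. Theorem
\ref{st} gives the following.
\begin{itemize}
\item[$(*)$] For each $P\in C$, only finitely many of the flipping and
flipped loci meet the fiber over $P$ or the transform of
$\lfloor B\rfloor$.
\end{itemize}
Apply $(*)$ to one point and discard finitely many flips. Now each
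flipping or flipped locus is complete and misses a fiber, so it lies
in finitely many fibers. These loci also miss the transforms of
$\lfloor B\rfloor$, so we may replace $B_i$ by
$B_i-\lfloor B_i\rfloor$. The pairs $(X_i,B_i)$ were
$\mathbb Q$-factorial and dlt \cite[Corollary 3.44]{km}, and hence
they are now klt.
\end{step}

\begin{step}\label{step2}
By Step \ref{step1}, each $(X_i,B_i)$ is isomorphic to $(X_0,B_0)$
outside finitely many fibers. Therefore the number $m$ of Proposition
\ref{min} is the same for all $i$. Let $U\subset C$ be the set of
points $P$ which are good for $(X_0,B_0)$ and satisfy
$\mu(X_{0,P},B_{0,P})=m$. Its complement is finite.

Let $P\in U$. By Propositions \ref{drop} and \ref{min}, $P$ is good
for every $(X_i,B_i)$, and
$$
m=\mu(X_{0,P},B_{0,P})\geq\mu(X_{1,P},B_{1,P})
\geq\mu(X_{2,P},B_{2,P})\geq\cdots\geq m .
$$
So equality holds throughout. By Proposition \ref{drop}, no flipped
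locus contains a surface lying over $P$.
\end{step}

\begin{step}
Apply $(*)$ to the finitely many points of $C\setminus U$. For
$i\gg 0$, the flipped locus in $X_{i+1}$ lies in finitely many fibers
over $U$. By Step \ref{step2} it contains no surface. Lemma
\ref{count} now gives $\beta(X_{i+1})<\beta(X_i)$ for all $i\gg 0$.
\end{step}

This is impossible, since the $\beta(X_i)$ are non-negative integers.
\end{proof}

\begin{rem}
Semi-stability is used only to obtain $(*)$. With
\cite[Corollary 1.4.3]{bchm} in place of Lemma \ref{extract}, the
proofs in Section \ref{sec3} apply to projective klt pairs of any
dimension, if ``surface'' is read as ``subvariety of codimension
two'' of the total space.
\end{rem}

\end{document}
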